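# Integrability of Lie brackets in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Banach Lie algebroid comes from a Banach Lie groupoid if and only if its monodromy groups are locally uniformly discrete, and that this can be tested on a dense subset of the base. This removes finite-dimensionality from the theorem of Crainic and Fernandes, with no assumption on the anchor or on the model spaces. We describe the monodromy, derive integrability criteria, and show by an example of rank three that the theorem is false over Fréchet manifolds.

**Contents**

0. Introduction
1. $A$-paths and their lifts
2. Families in the Weinstein groupoid
3. Monodromy
4. The obstructions
5. Applications and a counterexample

Appendix A. The Maurer–Cartan equation

## 0. Introduction

The integrability problem asks which Lie algebroids are the infinitesimal form of a Lie groupoid. Crainic and Fernandes [3] solved it in finite dimensions. Here we solve it when the base and the fibers are modelled on Banach spaces.

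Let us fix the terms. A *Banach Lie algebroid* is a Banach vector bundle $A$ over a Hausdorff Banach manifold $M$, with an anchor $\rho:A\to TM$ and a Lie bracket on the sheaf of sections. In a *chart*, that is, a trivialization $A|_U=U\times E$ over a coordinate domain, the bracket must have the form
$$[\alpha,\beta]=D\beta[\rho\alpha]-D\alpha[\rho\beta]+C(\alpha,\beta),$$
where $x\mapsto C_x$ is a smooth field of bounded skew bilinear maps $E\times E\to E$. In finite rank this follows from the Leibniz rule. In infinite rank it is called the first-order condition. Nothing is lost by requiring it, since the bracket of every Banach Lie groupoid satisfies it [16, Proposition 2.5].

A *Banach Lie groupoid* $\mathcal G\rightrightarrows M$ has smooth structure maps, and its source $\mathbf s$ and target $\mathbf t$ are split submersions. As in finite dimensions, $\mathcal G$ need not be Hausdorff. We call $A$ *integrable* if it is the Lie algebroid of such a groupoid.

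The following was known.

- When $M$ is a point, van Est and Korthagen [7] showed that integrability is equivalent to the discreteness of a group of periods in the center.
- In finite dimensions, integrability is equivalent to the local uniform discreteness of the monodromy groups [3, Theorem 4.1].
- For general Banach Lie algebroids, Lie's first and second theorems hold [1], [15]. Pelletier and Schmeding [13] developed flows and homotopies, leaving global integrability aside. Shaltut [16] proved integrability by *local* Lie groupoids over a paracompact base.

This leaves three questions:

- *Is monodromy still the only obstruction to global integrability?*
- *Where does monodromy come from in infinite dimensions?*
- *Does the criterion hold beyond Banach manifolds?*

Let $\mathfrak g_x=\ker\rho_x$ be the isotropy Lie algebra. As in [3], the *monodromy group* $N_x$ consists of those $v$ in the center $Z(\mathfrak g_x)$ for which the constant $A$-path $v$ is homotopic to zero. Our main result answers the first question.

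**Theorem (Lie III for Banach Lie algebroids).** *For a Banach Lie algebroid $A$ over $M$, the following are equivalent:*

1. *$A$ is integrable;*
2. *some neighborhood $O\subset A$ of the zero section satisfies $O\cap N_x=\{0\}$ for all $x\in M$;*
3. *some neighborhood $O\subset A$ of the zero section satisfies $O\cap N_x=\{0\}$ for all $x$ in a dense subset of $M$.*

We do not assume that $\rho$ has closed image or complemented kernel, that $M$ is paracompact or separable, or that bump functions or connections exist.

For the second question, we show that $N_x$ is an extension of a group coming from $\pi_2$ of the leaf by the period group of $\mathfrak g_x$ (Theorem 3.3). The latter vanishes in finite dimensions. We also show that if each $N_x$ is discrete, then $A$ is integrable over a dense open union of leaves (Theorem 5.3). We have not seen this stated even in finite dimensions.

The third question has a negative answer, and not merely because differential equations in Fréchet spaces can fail to have solutions.

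**Theorem (Failure over Fréchet manifolds).** *There is a nonintegrable Lie algebroid of rank three over a Fréchet manifold whose monodromy groups all vanish, and whose base is the union of two open sets over which it is integrable.*

The proof in [3] uses connections, compactly supported sections and a foliation of finite codimension on the space of paths. These are not available here, and the leaves of $A$ are only known to be manifolds under hypotheses such as complemented isotropy [12]. We use instead a stability property of homotopy (Proposition 2.2): if one member of a smooth family of $A$-paths is null-homotopic, then the nearby members are homotopic to short straight paths that depend smoothly on the parameter. This holds for every algebroid. Discreteness of the monodromy makes the straight paths unique, and so provides an atlas.

**Attribution.** The Weinstein groupoid, the groups $N_x$ and the monodromy map are taken from [3]. Lemma 3.2 and Proposition 3.4 are Banach versions of Claims 2 and 4 in [3, §4.3] and of [3, Proposition 5.10]. The local forms of §2.1 appear in [2] and, for Banach algebroids, in [16]. For Proposition 1.2 compare [14, §3], [13] and [16]. Cutting a homotopy into small cells, as in §2.2, is in the spirit of Mal'cev's work on local groups and its extension to groupoids in [8].

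## 1. $A$-paths and their lifts

Throughout, $I=[0,1]$ and all maps are smooth unless stated otherwise. Parameter spaces are Banach manifolds, possibly with corners. Except in §5.3, $A$ is a Banach Lie algebroid.

### 1.1. Local formulas

The anchor preserves brackets. This and the Jacobi identity, applied to constant sections in a chart, give
$$D\rho[\rho u]v-D\rho[\rho v]u=\rho\,C(u,v),\tag{1.1}$$
$$\sum_{\rm cyc}\Big(DC[\rho u](v,w)+C(u,C(v,w))\Big)=0.\tag{1.2}$$
In particular, $\mathfrak g_x$ is a Banach Lie algebra with bracket $C_x$.

A bundle map $\eta:TS\to A$ over $\gamma:S\to M$ is a *morphism* if, in charts,
$$d\gamma=\rho_\gamma\eta,\qquad d\eta(X,Y)+C_\gamma(\eta X,\eta Y)=0.\tag{1.3}$$
This condition does not depend on the chart, and it is preserved by pull-back along smooth maps (see [16, §2.1]).

### 1.2. Homotopy of $A$-paths

An *$A$-path* is a piecewise smooth curve $a:[0,T]\to A$ whose base path $\gamma$ is continuous and satisfies $\dot\gamma=\rho(a)$. The end-points of $\gamma$ are denoted $\mathbf s(a)$ and $\mathbf t(a)$. We write $a'\cdot a$ for $a$ followed by $a'$, with the intervals put end to end, and $\bar a(t)=-a(T-t)$ for the reverse path. The *leaf* $L_x$ is the set of points joined to $x$ by an $A$-path.

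A *family* $(a_p)_{p\in P}$ of $A$-paths is required to be smooth on each $P\times[t_{i-1},t_i]$, for one fixed subdivision of $[0,T]$. It *passes through* $a$ if $a_{p_0}=a$ at a marked point $p_0$. Such families are only considered for $p$ near $p_0$.

**Lemma 1.1.** *Given an $A$-path $a$ and a map $x:P\to M$ with $x(p_0)=\mathbf s(a)$, there is a family through $a$ with $\mathbf s(a_p)=x(p)$.*

*Proof.* Cut $a$ into smooth pieces lying in charts. Keep the $E$-component of each piece, and solve $\dot\gamma=\rho_\gamma a(t)$ piece after piece, starting at $x(p)$. ∎

The next result is proved in Appendix A.

**Proposition 1.2.** *Let $a:Q\times I\to A$ be a smooth family of $A$-paths with base $\gamma$, and let $\beta:TQ\to A$ be a morphism over $\gamma(\cdot,0)$. There is a unique morphism $a\,dt+b:T(Q\times I)\to A$, with $b(\partial_t)=0$, such that $b=\beta$ at $t=0$. In charts,*
$$\partial_tb=D_qa-C_\gamma(a,b).\tag{1.4}$$

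A *homotopy* between smooth $A$-paths $a_0,a_1:I\to A$ is a morphism $a\,dt+b\,d\epsilon:TI^2\to A$ with $a=a_\epsilon$ for $\epsilon=0,1$ and $b=0$ for $t=0,1$. The class $[a]$ of a general $A$-path is the homotopy class of $\varphi'\,(a\circ\varphi)$. Here $\varphi:I\to[0,T]$ is a smooth nondecreasing surjection which rests for a while at each break point.

The classes form the *Weinstein groupoid* $\mathcal G(A)\rightrightarrows M$, with $[a'][a]=[a'\cdot a]$. The axioms are checked as for the fundamental groupoid: each homotopy needed is a pull-back along a map from the square to an interval, or a juxtaposition of reparametrized homotopies. For now we regard $\mathcal G(A)$ as a groupoid without topology. For $u\in\mathfrak g_x$ we denote by $\exp u$ the class of the constant path $u$ on $I$.

**Lemma 1.3.** *If $S$ is convex and $\eta:TS\to A$ is a morphism, then the class $[\eta(\dot c)]$ of the image of a piecewise smooth path $c$ in $S$ depends only on the end-points of $c$.*

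*Proof.* Reparametrize two such paths smoothly on $I$, and pull $\eta$ back along the linear homotopy between them. ∎

### 1.3. Realizations

A *realization* is a morphism $\theta:TS\to A$ which is an isomorphism on each fiber, where $S$ is a Hausdorff Banach manifold. A *lift* of an $A$-path $a$ is a path $c$ in $S$ with $\theta(\dot c)=a$.

**Lemma 1.4.** *Let $\theta:TS\to A$ be a realization.*

1. *Lifts of $a$ exist locally through any point over $\gamma(t_0)$, and a lift is determined by one of its values.*
2. *If all the paths $a_\epsilon$ of a homotopy have lifts $c_\epsilon$ starting at one given point, then $c_\epsilon(1)$ is independent of $\epsilon$.*

*Proof.* In charts, a lift solves $\dot c=\theta(c)^{-1}a(t)$. Conversely, a solution through a point over $\gamma(t_0)$ projects to a solution of $\dot\gamma=\rho_\gamma a(t)$, hence to $\gamma$, so it is a lift. This proves (1), and shows that $c_\epsilon(t)$ in (2) is smooth in $(\epsilon,t)$.

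The morphism $c^*\theta$ and the given homotopy have the same $dt$-component, and their $d\epsilon$-components vanish at $t=0$. They coincide by Proposition 1.2. Hence $\theta(\partial_\epsilon c)=0$ at $t=1$. ∎

The source fibers of any Lie groupoid are Hausdorff. Indeed, if a net $g_i$ in $\mathbf s^{-1}(x)$ converges to both $g$ and $h$, then the constant net $g_i^{-1}g_i=1_x$ converges to $g^{-1}h$, and points of a manifold are closed. If the groupoid integrates $A$, the Maurer–Cartan form $X\mapsto dR_{g^{-1}}X$ is therefore a realization on each source fiber [16, Proposition 2.5].

### 1.4. Linear holonomy

Let $a$ be a smooth $A$-path from $x$ to $y$, and let $u_0\in\mathfrak g_x$. Apply Proposition 1.2 to the constant family $a$, parametrized by $s\in\mathbb R$, with $\beta=u_0\,ds$. We get a morphism $a\,dt+u(t)\,ds$, where $\rho u=0$ and, in charts,
$$\dot u=-C_\gamma(a,u).\tag{1.5}$$
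Setting $\operatorname{Hol}(a)u_0=u(1)$ defines an isomorphism $\mathfrak g_x\to\mathfrak g_y$. For piecewise smooth paths we compose these maps.

**Lemma 1.5.** *Homotopic smooth paths have the same holonomy, and for every $A$-path $a$,*
$$[a]\,\exp(u)\,[a]^{-1}=\exp(\operatorname{Hol}(a)u).$$

*Proof.* The formula is Lemma 1.3 applied to $a\,dt+u\,ds$.

Given a homotopy $a\,dt+b\,d\epsilon$, apply Proposition 1.2 with parameters $(\epsilon,s)$ and $\beta=u_0\,ds$. By uniqueness the result is $a\,dt+b\,d\epsilon+u\,ds$, with coefficients independent of $s$. Equation (1.3) gives $\partial_\epsilon u+C(b,u)=0$. At $t=1$ we have $b=0$, so $u(\epsilon,1)$ is constant. ∎

## 2. Families in the Weinstein groupoid

### 2.1. The exponential map

Around $x_0\in M$, choose a chart $U\times E$ in which $U$ is a ball and $\|D\rho\|,\|C\|\le K$. For $(x,v)$ near $(x_0,0)$, the solution of $\dot\gamma=\rho_\gamma v$ with $\gamma(0)=x$ stays in $U$ for $t\in I$. We call $t\mapsto(\gamma(t),v)$ a *straight path*. We denote its class by $e(x,v)\in\mathcal G(A)$ and its end-point by $\tau_x(v)$.

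For fixed $x$, apply Proposition 1.2 to the straight paths, with parameter $v$ and $\beta=0$. Restricting to $t=1$ gives a morphism $\theta_x$ over $\tau_x$. Explicitly, $\theta_x(v)=b(1)$, where
$$\dot b=\mathrm{id}_E-C_{\gamma(t)}(v,b\,\cdot),\qquad b(0)=0.$$
Thus $\theta_x(v)$ is smooth in $(x,v)$, and $\theta_x(0)=\mathrm{id}$. Also $b(t)v=tv$, so $\theta_x(v)v=v$. Hence $\theta_x$ maps the ray $t\mapsto tv$ to the straight path.

A *box* is a set $V\times B$, with $V\subset U$ open and $B=\{|v|<r\}\subset E$, on which these objects are defined and
$$Kr<1,\qquad\|\theta_x(v)^{\pm1}-\mathrm{id}\|\le\tfrac14 .$$
Every neighborhood of $0_{x_0}$ in $A$ contains a box around $0_{x_0}$. Shrinking $V$ or $r$ gives another box.

For $x\in V$, the map $\theta_x:TB\to A$ is a realization. If an $A$-path starting at $x$ has a lift to $B$ starting at $0$, we call this lift its *development*. An $A$-path is *short* if it starts in $V$, lies over $U$, and has $\int|a|\,dt\le2r/3$.

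**Lemma 2.1.**

1. *Every short path has a development.*
2. *If $a$ starts at $x$ and has development $c$, then $[a]=e(x,c(T))$.*
3. *If $(a_p)$ is a family and $a_{p_0}$ has a development ending at $v_0$, then near $p_0$ we have $[a_p]=e(\mathbf s(a_p),f(p))$, with $f$ smooth and $f(p_0)=v_0$.*

*Proof.* For a short path, the solution of $\dot c=\theta_x(c)^{-1}a(t)$ with $c(0)=0$ has length at most $5r/6$. It therefore exists on the whole interval. Part (2) is Lemma 1.3 for $\theta_x$. Part (3) follows from (2) and the smooth dependence of this equation on parameters. ∎

### 2.2. Stability of homotopy

The next proposition is the key step. It replaces the existence of a development in Lemma 2.1(3) by a condition on the homotopy class alone.

**Proposition 2.2.** *Let $(a_p)$ be a family of $A$-paths, and suppose that $[a_{p_0}]=e(x_0,v_0)$ with $(x_0,v_0)$ in a box. Then near $p_0$,*
$$[a_p]=e(\mathbf s(a_p),f(p))$$
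*for some smooth $f$ with $f(p_0)=v_0$.*

*Proof.* Call a germ $w:(P,p_0)\to\mathcal G(A)$ *small* if $w_p=[z_p]$ for a family through a zero path. Products and inverses of small germs are small. So is any germ $e(x(p),f(p))$ with $x,f$ smooth and $f(p_0)=0$.

For $A$-paths $a,a'$ with the same end-points, write $a\approx a'$ if the following holds. For every $(P,p_0)$, all families $(a_p)$ through $a$ and $(a'_p)$ through $a'$, and every small germ $w_p$ from $\mathbf s(a_p)$ to $\mathbf s(a'_p)$, the germ
$$[a'_p]\,w_p\,[a_p]^{-1}$$
is small.

*Claim 1. The relation $\approx$ is symmetric, transitive and compatible with concatenation.*

Symmetry follows by taking inverses. For concatenation, note that a family through a concatenation is a concatenation of families, and apply the definition twice.

Suppose $a\approx a'\approx a''$, and let $(a_p)$, $(a''_p)$ and $w$ be given. By Lemma 1.1, choose $(a'_p)$ through $a'$ with $\mathbf s(a'_p)=\mathbf s(a_p)$. Then
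$$[a''_p]w_p[a_p]^{-1}=\big([a''_p]w_p[a'_p]^{-1}\big)\big([a'_p][a_p]^{-1}\big),$$
and both factors are small.

*Claim 2. Let $S$ be a compact interval or a square, and $\eta:TS\to A$ a morphism. Then $\eta(\dot c)\approx\eta(\dot c')$ for any two piecewise smooth paths $c,c'$ in $S$ with the same end-points.*

By compactness there is $\delta>0$ with the following property. For every loop in $S$ of length less than $2\delta$, the images under $\eta$ of the loop and of its linear contractions to its base point are all short in one box. We may reparametrize the loop smoothly. Lemmas 2.1(1) and 1.4(2) then show that the development of its image ends at $0$.

Suppose first that $c$ and $c'$ have length less than $\delta$. Take families $(a_p)$, $(a'_p)$ through their images, and a small germ $w_p=[z_p]$. The family $a'_p\cdot z_p\cdot\bar a_p$ passes through the image of a loop of length less than $2\delta$. By Lemma 2.1(3), its class is a small germ. This proves the claim for such $c,c'$.

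Cutting an $A$-path into such pieces and using Claim 1, we see that $\approx$ is reflexive. Finally, any path in $S$ can be changed into the segment joining its end-points by finitely many replacements of a subpath of length less than $\delta$ by another one. To do so, pass first to a polygon and then subdivide triangles. Claim 1 now gives the general case.

*Claim 3. If $[a]=[a']$, then $a\approx a'$.*

Apply Claim 2 to the smooth pieces of a path. It shows that reparametrizing, and inserting or deleting zero paths, preserve the $\approx$-class. Applied to a homotopy and to the two edge paths joining opposite corners of the square, it shows that homotopic smooth paths are $\approx$-equivalent.

We can now finish. Let $k_p$ be the straight path from $\mathbf s(a_p)$ with vector $v_0$. The family $a_p\cdot\bar k_p$ passes through a null-homotopic path. Using Claim 3, compare it with a family of zero paths, taking $w_p$ to be a unit. We obtain $[a_p\cdot\bar k_p]=[z_p]$ for a family $(z_p)$ through a zero path. Thus $[a_p]=[z_p\cdot k_p]$. The path $z_{p_0}\cdot k_{p_0}$ has a development ending at $v_0$, so Lemma 2.1(3) applies. ∎

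## 3. Monodromy

### 3.1. Monodromy groups

**Definition 3.1.** The *monodromy group* at $x$ is
$$N_x=\{v\in Z(\mathfrak g_x):\exp v=1_x\text{ in }\mathcal G(A)\}.$$
For a Banach Lie algebra $\mathfrak g$, viewed as an algebroid over a point, we denote this group by $\Pi(\mathfrak g)$ and call it the *period group*.

If $u,v\in\mathfrak g_x$ commute, then $u\,dt+v\,ds$ is a morphism. Lemma 1.3 gives $\exp(u+v)=\exp u\,\exp v$. Hence $N_x$ is an additive group.

**Lemma 3.2.** *If $(x,v)$ lies in a box, then $e(x,v)=1_x$ if and only if $v\in N_x$.*

*Proof.* If $v\in N_x$, the straight path is the constant path $v$, so $e(x,v)=1_x$.

Conversely, suppose $e(x,v)=1_x$. The base path $\gamma$ of the straight path is closed, so $\int_0^1\dot\gamma=0$. We use an elementary form of the period bound of [10]. Put $m=\max|\dot\gamma|$. Since $\dot\gamma=\rho_\gamma v$,
$$|\dot\gamma(t)|\le\int_0^1|\dot\gamma(t)-\dot\gamma(s)|\,ds\le K|v|\,m.$$
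As $K|v|<1$, we get $m=0$, so $v\in\mathfrak g_x$.

By (1.5), the holonomy of the constant path $v$ is the operator exponential of $-\operatorname{ad}v$ on $\mathfrak g_x$. By Lemma 1.5 it is the identity. Therefore
$$\operatorname{ad}v\;\sum_{k\ge0}\frac{(-\operatorname{ad}v)^k}{(k+1)!}=0.$$
Since $\|\operatorname{ad}v\|<1$ and $\sum_{k\ge1}1/(k+1)!<1$, the sum is invertible. Hence $\operatorname{ad}v=0$. ∎

### 3.2. The monodromy map

We need a second homotopy group of $L_x$ that does not rely on a manifold structure. Call $\gamma:I^k\to M$ *admissible* if $d\gamma$ lifts through $\rho$ to a bundle map $TI^k\to A$. Let $\pi_2(L_x)$ be the set of admissible maps $I^2\to M$ equal to $x$ near $\partial I^2$, modulo admissible homotopies equal to $x$ near $\partial I^2\times I$. It is an abelian group under juxtaposition.

In finite dimensions, or when $\rho$ is onto with complemented kernels, the admissible maps are the smooth maps into a leaf. In these cases $\pi_2(L_x)$ is the usual homotopy group.

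**Theorem 3.3.** *There is a homomorphism $\partial:\pi_2(L_x)\to\mathcal G(\mathfrak g_x)$ whose image is the kernel of $\mathcal G(\mathfrak g_x)\to\mathcal G(A)$. With $\exp$ taking values in $\mathcal G(\mathfrak g_x)$, there is an exact sequence*
$$0\to\Pi(\mathfrak g_x)\to N_x\xrightarrow{\ \exp\ }\operatorname{Im}\partial\,\cap\,\exp Z(\mathfrak g_x)\to1.$$

*Proof.* Given $\gamma(\epsilon,t)$, choose a lift $b$ of $\partial_\epsilon\gamma$. Multiplying by a cutoff function on $I^2$, we may assume that $b$ vanishes near the boundary. Proposition 1.2, with $\epsilon$ as time, gives a unique morphism $a\,dt+b\,d\epsilon$ with $a(0,t)=0$. Since $\gamma(1,t)=x$, the path $a(1,\cdot)$ lies in $\mathfrak g_x$. Let $\partial\gamma$ be its class in $\mathcal G(\mathfrak g_x)$. The morphism just constructed shows that this class is trivial in $\mathcal G(A)$.

Consider a family $(\gamma^s,b^s)$, $s\in I$, of such data. Proposition 1.2 with parameters $(t,s)$ gives a morphism on $I^3$. Its $ds$-component vanishes at $t=0,1$, by (1.4), because $b^s=0$ there. Its restriction to $\epsilon=1$ takes values in $\mathfrak g_x$, so it is a homotopy of $\mathfrak g_x$-paths. Two lifts for the same $\gamma$ are joined linearly, and an admissible homotopy has a lift $b^s$. Hence $\partial$ is well defined on $\pi_2(L_x)$.

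Juxtaposition in $t$ concatenates the paths $a(1,\cdot)$, so $\partial$ is a homomorphism.

Conversely, take a homotopy in $A$ from zero to a $\mathfrak g_x$-path $a_1$. Reparametrize both variables by a function which is constant near $0$ and near $1$. The base map is then admissible and equal to $x$ near the boundary, and $\partial$ sends it to $[a_1]$.

It follows that $N_x=\{v\in Z(\mathfrak g_x):\exp v\in\operatorname{Im}\partial\}$, which is the exact sequence. ∎

### 3.3. Varying the base point

**Proposition 3.4.** *If $(x_0,v_0)$ lies in a box and $v_0\in N_{x_0}$, there is a local section $f$ of $A$ with $f(x_0)=v_0$ and $f(x)\in N_x$ for all $x$ near $x_0$.*

*Proof.* We have $1_{x_0}=e(x_0,v_0)$. Proposition 2.2, applied to the family of zero paths $0_x$, gives $1_x=e(x,f(x))$ with $f(x_0)=v_0$. Now use Lemma 3.2. ∎

## 4. The obstructions

### 4.1. The main theorem

**Theorem 4.1.** *For a Banach Lie algebroid $A$ over $M$, the following are equivalent:*

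1. *$A$ is integrable;*
2. *some neighborhood $O$ of the zero section satisfies $O\cap N_x=\{0\}$ for all $x\in M$;*
3. *some neighborhood $O$ of the zero section satisfies $O\cap N_x=\{0\}$ for all $x$ in a dense subset of $M$.*

*When they hold, $\mathcal G(A)$ is a Banach Lie groupoid integrating $A$, with Hausdorff, connected and simply connected source fibers.*

Condition (2) says that, in charts, the distance from $0$ to $N_x\setminus\{0\}$ is locally bounded away from zero. In finite dimensions this is the pair of conditions in [3, Theorem 4.1]. Over a point it says that $\Pi(\mathfrak g)$ is discrete, a form of the criterion in [7].

The next two examples have no finite-dimensional counterpart. Let $H$ be an infinite-dimensional complex Hilbert space. The unitary group $U(H)$ is contractible [9], so $\mathcal G(\mathfrak u(H))=U(H)$ and $\Pi(\mathfrak u(H))=2\pi i\mathbb Z$. This source of periods goes back to [6].

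**Example 4.2.** Let $\omega$ be a 2-form on $S^2$, and give $A=TS^2\oplus\mathfrak u(H)$ the bracket
$$[(X,u),(Y,v)]=\big([X,Y],\ Xv-Yu+[u,v]+i\omega(X,Y)\big).$$
In the construction of $\partial$, take $b=(\partial_\epsilon\gamma,0)$. Then $a=(\partial_t\gamma,i\phi)$ with $\partial_\epsilon\phi=\omega(\partial_t\gamma,\partial_\epsilon\gamma)$. Hence $\partial\gamma=\exp(i\int_\gamma\omega)$, and Theorem 3.3 gives
$$N_x=i\Big(2\pi\mathbb Z+\mathbb Z\int_{S^2}\omega\Big).$$
So $A$ is integrable exactly when $\int_{S^2}\omega\in2\pi\mathbb Q$. The periods of the isotropy and those of the leaf are each discrete, but their sum need not be.

**Example 4.3.** Choose a closed complement $\mathfrak m$ of $i\mathbb R$ in $\mathfrak u(H)$, and write $[u,v]=[u,v]_{\mathfrak m}+i\,c(u,v)$. For $\mu\in\mathbb R$, let $\mathfrak g_\mu=\mathfrak m\oplus\mathbb R$ have the bracket $([u,v]_{\mathfrak m},\mu\,c(u,v))$.

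For $\mu\ne0$, the map $(u,\lambda)\mapsto u+i\lambda/\mu$ identifies $\mathfrak g_\mu$ with $\mathfrak u(H)$, so $N_\mu=2\pi\mu\mathbb Z$. The algebra $\mathfrak g_0$ is that of $PU(H)\times\mathbb R$. Every fiber of this bundle of Lie algebras is thus integrable, but condition (2) fails at $\mu=0$. In finite rank, by contrast, all bundles of Lie algebras are integrable [6].

### 4.2. Proof of the main theorem

**(2)⇔(3).** Only one direction needs proof. Assume (3), and take a box inside $O$. If it contained a nonzero monodromy element over some point, then by Proposition 3.4 it would contain one over every nearby point. This contradicts (3). The union of the boxes contained in $O$ therefore satisfies (2).

**(1)⇒(2).** Let $\mathcal H$ integrate $A$. Every $A$-path starting at $x$ lifts to $\mathbf s^{-1}(x)$, starting at $1_x$. Indeed, local lifts through units exist by Lemma 1.4(1), and right translations piece them together. By Lemma 1.4(2), homotopic paths have lifts with the same end-point.

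In a chart around $x_0$, let $F(x,v)\in\mathcal H$ be the end-point of the lift of the straight path. It is the time-one flow, from $1_x$, of the right-invariant field of the constant section $v$. Hence $F$ is smooth near $(x_0,0)$, and
$$F(x,0)=1_x,\qquad\mathbf sF(x,v)=x,\qquad D_vF(x,0)=\mathrm{id}.$$
By the inverse function theorem, $F$ is injective on a box around $0_{x_0}$. If $v\in N_x$ lies in this box, then $F(x,v)=1_x=F(x,0)$, so $v=0$. The union of these boxes satisfies (2).

**(2)⇒(1).** We proceed in four steps.

*Claim 1. Around every point there is a box on which $e$ is injective.*

Take a box $V\times B\subset O$ of radius $r$. Take a smaller one $V'\times B'$, of radius at most $r/4$, with $\tau_x(B')\subset V$ for all $x\in V'$. Since $\mathbf s(e(x,v))=x$, it suffices to consider an equality $e(x,v)=e(x,v')$ in the smaller box.

The $A$-path
$$a(t)=\theta_x\big(v+t(v'-v)\big)(v'-v)$$
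starts at $y=\tau_x(v)\in V$. By Lemma 1.3, its class is $e(x,v')e(x,v)^{-1}=1_y$. Its length is at most $5r/8$, so it has a development $c$ in $B$, and $e(y,c(1))=1_y$. By Lemma 3.2, $c(1)\in N_y\cap O$, so $c(1)=0$.

On the other hand, $\dot c=\theta_y(c)^{-1}a$, and the bounds on $\theta^{\pm1}$ give
$$|\dot c-(v'-v)|\le\tfrac9{16}|v'-v|.$$
Integrating, $|v'-v|\le\frac9{16}|v'-v|$. Hence $v=v'$.

*Claim 2. $\mathcal G(A)$ has a Banach manifold structure for which a map into $\mathcal G(A)$ is smooth if and only if it is locally of the form $p\mapsto[a_p]$, for a family of $A$-paths.*

Let $V\times B$ be a box on which $e$ is injective. Let $(\sigma_x)_{x\in W}$ be a family over a coordinate domain $W\subset M$, with $\mathbf s(\sigma_x)=x$ and $\mathbf t(\sigma_x)\in V$. Define
$$\Phi_\sigma:W\times B\to\mathcal G(A),\qquad\Phi_\sigma(x,v)=e(\mathbf t(\sigma_x),v)\,[\sigma_x].$$
This map is injective, and it is given by a family of $A$-paths. By Lemma 1.1, the images of such maps cover $\mathcal G(A)$.

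Suppose that a family $(a_p)$ has $[a_{p_0}]=\Phi_\sigma(x_0,v_0)$, and put $x(p)=\mathbf s(a_p)$. Proposition 2.2, applied to $a_p\cdot\bar\sigma_{x(p)}$, gives
$$[a_p]=\Phi_\sigma(x(p),f(p))$$
near $p_0$, with $f$ smooth. Taking for $(a_p)$ the family that defines another map $\Phi_{\sigma'}$, we see that $\Phi_\sigma^{-1}\Phi_{\sigma'}$ has open domain and is smooth. So the $\Phi_\sigma$ form an atlas. The same formula gives the description of smooth maps.

*Claim 3. $\mathcal G(A)$ is a Banach Lie groupoid with Lie algebroid $A$.*

In each chart $\mathbf s$ is a projection, so it is a split submersion. Zero paths form a family, and reversing a family gives a family. By Claim 2, the unit map and the inversion are smooth, so $\mathbf t$ is a split submersion too. The composable pairs therefore form a manifold. Its two projections to $\mathcal G(A)$ are locally given by families, and concatenating them shows that multiplication is smooth.

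Taking zero paths for $\sigma$, we see that $e$ itself is a chart. Let $a$ be a smooth $A$-path starting at $\tau_x(v)$. By Lemma 1.3, for small $t$,
$$[a|_{[0,t]}]\;e(x,v)=e(x,c(t)),\tag{4.1}$$
where $c$ is the lift of $a$ through $\theta_x$ with $c(0)=v$.

For $v=0$, this shows that
$$a(0)\longmapsto\frac{d}{dt}\Big|_{t=0}[a|_{[0,t]}]$$
is a well-defined map from $A$ to the bundle $\ker d\mathbf s$ along the units. It is the identity in the chart $e$, so it is a bundle isomorphism. It respects anchors because $D\tau_x(0)=\rho_x$.

For general $v$, (4.1) shows that the right-invariant field of a section $\alpha$ is $X_\alpha=\theta_x^{-1}(\alpha\circ\tau_x)$. By (1.3),
$$\theta_x[X_\alpha,X_\beta]=X_\alpha(\beta\circ\tau_x)-X_\beta(\alpha\circ\tau_x)-d\theta_x(X_\alpha,X_\beta)=[\alpha,\beta]\circ\tau_x.$$
So the isomorphism respects brackets.

*Claim 4. The source fibers are Hausdorff, connected and simply connected.*

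They are Hausdorff by §1.3. For a smooth $A$-path $a$ from $x$, the curve $t\mapsto[a|_{[0,t]}]$ is the lift of $a$ to $\mathbf s^{-1}(x)$, by right invariance. It joins $1_x$ to $[a]$, so the fiber is connected.

Every loop in the fiber at $1_x$ is homotopic to a smooth loop $g$. This is the lift of an $A$-path $a$. By uniqueness of lifts, $g(t)=[a|_{[0,t]}]$, so $[a]=1_x$. If $(a_\epsilon)$ is a homotopy from $a$ to zero, then $[a_\epsilon|_{[0,t]}]$ contracts $g$. ∎

## 5. Applications and a counterexample

### 5.1. Integrability criteria

**Corollary 5.1.** *A Banach Lie algebroid is integrable if, for every $x$ in a dense subset of $M$, one of the following holds:*

1. *$Z(\mathfrak g_x)=0$;*
2. *$\mathfrak g_x$ is finite-dimensional and $\pi_2(L_x)$ is a torsion group.*

*Proof.* It suffices to show that $N_x=0$ at these points. This is clear in case (1). In case (2), $\mathcal G(\mathfrak g_x)$ is a simply connected finite-dimensional Lie group, so $\Pi(\mathfrak g_x)=0$. By Theorem 3.3, the torsion-free group $N_x$ embeds in a torsion group. ∎

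In particular, an algebroid whose anchor is injective on a dense set is integrable. This extends Debord's theorem [5] to Banach manifolds. It covers every involutive subbundle of $TM$, complemented or not.

**Corollary 5.2.** *Let $\phi:A\to A'$ be a morphism of Banach Lie algebroids which is injective on each $Z(\mathfrak g_x)$. If $A'$ is integrable, so is $A$.*

*Proof.* Let $O'\subset A'$ be a union of boxes satisfying condition (2) of Theorem 4.1. Suppose $v\in N_x$ and $\phi(v)\in O'$. The constant path $\phi(v)$ is null-homotopic, so $\phi(v)$ is a monodromy element by Lemma 3.2. Hence $\phi(v)=0$, and $v=0$. Thus $\phi^{-1}(O')$ satisfies (2) for $A$. ∎

Subalgebroids of integrable algebroids are therefore integrable, even without closed range. So is the action algebroid of any infinitesimal action of an integrable Banach Lie algebra. The finite-dimensional cases are in [11] and [4].

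### 5.2. Generic integrability

Let $M^\circ$ be the open set of points around which some box contains no nonzero monodromy element.

**Theorem 5.3.** *$M^\circ$ is the largest open union of leaves over which $A$ is integrable. If $N_x$ is discrete for all $x\in M$, or just for a residual set of $x$, then $M^\circ$ is dense.*

*Proof.* Suppose an $A$-path joins $y_0$ to a point of $M^\circ$. Choose a family $(\sigma_y)$ through it with $\mathbf s(\sigma_y)=y$. Gronwall's inequality, applied to (1.5) in finitely many charts, bounds $\|\operatorname{Hol}(\sigma_y)\|$ uniformly for $y$ near $y_0$.

If $v\in N_y$, then $\exp(\operatorname{Hol}(\sigma_y)v)$ is a unit, by Lemma 1.5. For $(y,v)$ near $(y_0,0)$, the vector $\operatorname{Hol}(\sigma_y)v$ lies in a box with no nonzero monodromy. It vanishes by Lemma 3.2, so $v=0$. Thus $y_0\in M^\circ$, and $M^\circ$ is a union of leaves.

Restriction to an open union of leaves $W$ does not change the monodromy groups. By Theorem 4.1, $A|_W$ is integrable exactly when $W\subset M^\circ$.

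Finally, in any box $V\times B$ of radius $r$, put
$$F_n=\{x\in V:\ \text{no }v\in N_x\text{ has }0<|v|<r/n\}.$$
By Proposition 3.4, each $F_n$ is closed in $V$. By hypothesis their union is residual in $V$. By Baire's theorem some $F_n$ has interior points, and these belong to $M^\circ$. ∎

In finite dimensions, then, a Lie algebroid which is integrable over each leaf is integrable over a dense open union of leaves.

### 5.3. A counterexample over a Fréchet manifold

In this subsection smoothness is in the sense of Bastiani. Lie groupoids may be modelled on any locally convex spaces, with $\mathbf s$ a projection in suitable charts, as in [15]. Paths, homotopies and monodromy groups are defined as before.

**Theorem 5.4.** *There is a Lie algebroid $A$ of rank three, over a Hausdorff manifold $M$ modelled on $\mathbb R^{\mathbb N}$, such that:*

1. *$M$ is the union of two open sets over which $A$ is integrable;*
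2. *$N_x=0$ and $\pi_2(L_x)=0$ for all $x\in M$;*
3. *$A$ is not integrable.*

The idea is to let a sequence of leaves $S^3$ collapse along their Hopf circles, while these circles stay transverse to the isotropy.

*Proof.* **The construction.** Let $J_n=(\frac1{2n+1},\frac1{2n})$ for $n\ge1$. Choose $\chi_n\in C^\infty(\mathbb R)$ equal to $1$ on $J_n$ and to $0$ on $J_m$ for all $m\ne n$. On $Y=\mathbb R\times\mathbb C^{\mathbb N}$, with the product topology, consider the flow
$$\Psi_t(\mu,z)=\Big(\mu,\big(e^{in\chi_n(\mu)t}z_n\big)_{n\ge1}\Big).$$
It is smooth because each component is smooth. Let $X$ be its generator.

The sets $Y_n=\{\mu\in J_n,\ z_n\ne0\}$ are open, invariant and disjoint. On $Y_n$ the flow is a free circle action of period $2\pi/n$. Let $Y'$ be their union, and put
$$M_-=\mathbb C\times Y,\qquad M_+=\mathbb C\times Y'.$$
Glue these along $\mathbb C^*\times Y'$ by the diffeomorphism
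$$(w,y)\longmapsto\big(1/w,\ \Psi_{\arg(w)/n}(y)\big),\qquad y\in Y_n.$$
The resulting manifold $M$ maps continuously to $\mathbb{CP}^1$. Two points that do not lie in a common $M_\pm$ have different images, so $M$ is Hausdorff.

The group $\mathbb C\times\mathbb R$ acts on $M_\pm$ by translations and by $\Psi$. The two action algebroids are glued by
$$(\xi,\lambda)\longmapsto\big(-\xi/w^2,\ \lambda+\tfrac1n\,d\arg_w(\xi)\big).$$
Over $Y'$ both anchors are injective, with image spanned by $T\mathbb C$ and $X$. The map above is the differential of the gluing map on this subbundle, so it preserves anchors and brackets. We obtain a Lie algebroid $A$ over $M$, and (1) holds.

**The monodromy.** Along an $A$-path in $M_\pm$, the coordinate $\mu$ is constant and each $z_n$ solves a scalar linear equation. So $y$ moves along an orbit of $\Psi$.

For $y\in Y_n$, the leaf is the circle bundle over $\mathbb{CP}^1$ with transition function $w/|w|$. It is an embedded $S^3$, on which $\mathfrak g_x=0$ and hence $N_x=0$.

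Every other leaf lies in $M_-$ and is the product of $\mathbb C$ with a point, a circle or a line. There $C=0$, so homotopies satisfy $\partial_tb=\partial_\epsilon a$ and preserve $\int_0^1a\,dt$. Again $N_x=0$. This proves (2).

**Nonintegrability.** Suppose that $\mathcal H$ integrates $A$. Its source fibers are three-dimensional manifolds, Hausdorff by §1.3. Choose $\mu_n\in J_n$, let $\delta_n\in\mathbb C^{\mathbb N}$ be the $n$-th unit vector, and put
$$x_n=(0,(\mu_n,\delta_n))\in M_-.$$
In the product topology, $x_n\to x_\infty=(0,(0,0))$.

Let $L\cong S^3$ be the leaf of $x_n$. The set $S=\mathbf s^{-1}(x_n)\cap\mathbf t^{-1}(L)$ is a union of components of the source fiber. Since $\rho:A|_L\to TL$ is an isomorphism, $\mathbf t:S\to L$ is a local diffeomorphism.

It is in fact a covering. For $x\in L$, choose a local section $\kappa$ of $\mathbf t$, over a neighborhood of $x$ in $L$, with values in $\mathbf s^{-1}(x)$ and $\kappa(x)=1_x$. The sections $\kappa(\cdot)g$, for $g\in S$ with $\mathbf t(g)=x$, partition the part of $S$ over that neighborhood. As $L$ is simply connected, each component of $S$ maps diffeomorphically onto $L$.

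Let $\Xi$ be the right-invariant field of the section $(0,1)$ of $A|_{M_-}$. It projects to $X$. Hence its integral curve $c_n$ through $1_{x_n}$ is closed, with period $2\pi/n$.

Choose a chart $W\times B$ of $\mathcal H$ around $1_{x_\infty}$, with $B\subset\mathbb R^3$, in which $\mathbf s$ is the projection. There $\Xi$ is a continuous $\mathbb R^3$-valued function, and $\xi_0=\Xi(1_{x_\infty})\ne0$. Shrink the chart so that $|\Xi-\xi_0|\le|\xi_0|/2$.

Since $1_{x_n}\to1_{x_\infty}$ and the speed is bounded, for large $n$ the curve $c_n$ stays in $\{x_n\}\times B$ for $0\le t\le2\pi/n$. Then $\langle c_n(t),\xi_0\rangle$ is strictly increasing on this interval. This is impossible for a closed curve, and (3) follows. ∎

The example violates Lemma 3.2. At $x_n$, the straight path with vector $(0,2\pi/n)$ is a loop in $S^3$, hence null-homotopic, but this vector is not in the kernel of the anchor. Beyond Banach manifolds such loops are a further obstruction, which the monodromy groups do not detect. We do not give a complete criterion in that setting.

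## Appendix A. The Maurer–Cartan equation

*Proof of Proposition 1.2.* Fix $q_0\in Q$. Cut $I$ into intervals on each of which $\gamma(q,t)$ lies in one chart, for $q$ near $q_0$. It suffices to treat one such interval. The value of the solution at its end is again a morphism $TQ\to A$, and local solutions agree by uniqueness.

The $dt$-components of (1.3) are the given equation $\partial_t\gamma=\rho a$ and equation (1.4). The latter is a linear differential equation, so it has a unique smooth solution $b$ with initial value $\beta$. We must check the other components of (1.3) for $\eta=a\,dt+b$.

Put $\phi=D_q\gamma-\rho_\gamma b$. By (1.4) and (1.1),
$$\partial_t\phi=D\rho[D_q\gamma]a-D\rho[\rho a]b+\rho\,C(a,b)=D\rho[\phi]a.$$
Since $\phi$ vanishes initially, it vanishes identically. Thus $d\gamma=\rho\eta$.

Next put $\Omega(X,Y)=d\eta(X,Y)+C_\gamma(\eta X,\eta Y)$. For constant vector fields $X,Y,Z$,
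$$d\Omega(X,Y,Z)=\sum_{\rm cyc}\Big(DC[\rho\eta X](\eta Y,\eta Z)+C(d\eta(X,Y),\eta Z)\Big)=\sum_{\rm cyc}C(\Omega(X,Y),\eta Z),$$
where the last equality is (1.2). Equation (1.4) says that $\Omega(\partial_t,\cdot)=0$. Taking $X=\partial_t$ and $Y,Z$ tangent to $Q$, we obtain
$$\partial_t\,\Omega(Y,Z)=C(\Omega(Y,Z),a).$$
Initially $\Omega(Y,Z)=0$, because $\beta$ is a morphism. Hence $\Omega=0$. ∎
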